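\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
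\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\mathfrak{S}}
\def\k{\Bbbk}

\begin{document}

\title[Affine cellularity of affine Hecke algebras]{{\bf Affine cellularity of affine Hecke algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koenig and Xi introduced affine cellular algebras and proved that the extended affine Hecke algebras of type $A$ belong to this class. We determine what happens in the other types. Let $G$ be an almost simple complex algebraic group. We show that its affine Hecke algebra, with equal parameters and over $\C[v,v^{-1}]$, is affine cellular if and only if $G$ is $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $\Spin_7$, $G_2$ or $F_4$. For every other $G$, a specialization at a parameter which is not a root of unity is not even Morita equivalent to an affine cellular algebra. Thus the affine analogue of Geck's cellularity theorem is false. The obstruction is found by passing to a complete local ring and truncating cell modules by lifted idempotents. The cell chains in the positive cases are obtained by refining the filtration by two-sided Kazhdan--Lusztig cells.
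\end{abstract}

\maketitle

\section{Introduction}

Graham and Lehrer \cite{GL} modelled the notion of a {\em cellular algebra} on the Kazhdan--Lusztig basis in type $A$, and Geck \cite{Ge} proved that the Hecke algebra of every finite Weyl group is cellular once the bad primes are inverted. To include algebras of infinite rank, Koenig and Xi \cite{KX} defined {\em affine cellular algebras}. Using N.~Xi's description of the asymptotic ring \cite{Xi}, they showed that the extended affine Hecke algebras of type $A$ are affine cellular; see also \cite{Be}. Guilhot and Miemietz \cite{GM} did the same for the types $\tilde B_2$ and $\tilde G_2$ with generic parameters. There are related results for individual two-sided cells, see for example \cite{Gu,Pa}. As far as we know, the question whether all affine Hecke algebras are affine cellular has remained open.

We answer this question in the negative and find exactly where affine cellularity holds. Let $G$ be an almost simple complex algebraic group with Weyl group $W$ and character lattice $X$, and let $H(G)$ be the Hecke algebra of $W\ltimes X$ over $\C[v,v^{-1}]$, with equal parameters. Our main result, Theorem~\ref{TMain}, says that {\em $H(G)$ is affine cellular if and only if $G$ is one of}
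\begin{equation}\label{EList}
SL_n,\qquad Sp_{2n},\qquad SO_{2n+1},\qquad \Spin_7,\qquad G_2,\qquad F_4.
\end{equation}
The negative half allows any anti-involution and any chain of ideals, and it is Morita invariant. It also rules out the forms of $H(G)$ over $\Z[v,v^{-1}]$ with any set of primes inverted.

The obstruction comes from an idea of Kleshchev and Muth \cite{KM}. To construct heredity bases over a complete local ring, they lift idempotents $e$ and use that the summands $e\De$ of a standard module are projective, hence free. The factorization $\De\otimes\De^\op$ of a layer can then be adapted to the idempotents and truncated. We apply this to an unknown affine cell chain, taking as ground ring the completed local ring of a family of central characters. Freeness of a suitable truncation $e\De$ forces this ring to be regular, see Proposition~\ref{PObs}. For every $G$ outside (\ref{EList}) we exhibit a family for which the ring is a quotient singularity.

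For the groups in (\ref{EList}) we go through Lusztig's asymptotic ring, as in \cite{Ge,KX}, using its description by Bezrukavnikov and Ostrik \cite{BO}. That description involves finite sets with central extensions, which cannot in general be discarded \cite{BDD}. Our argument does not require knowing them: it uses only the reductive centralizers of unipotent elements. For $Sp_{2n}$ and $SO_{2n+1}$ a positive answer is also suggested by Kato's exotic nilpotent cone \cite{Ka}, which we do not use. We do not address integral forms in the positive cases, or roots of unity for the simply connected groups outside (\ref{EList}).

\section{Affine cellular algebras}\label{SAC}

All algebras are unital, and Morita equivalences of $\C$-algebras are $\C$-linear.

\subsection{The definition}
Let $\k$ be a Noetherian domain and $A$ be a $\k$-algebra with a $\k$-linear anti-involution $*$.

\begin{Definition}\label{DAC}
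{\rm \cite[Definition 2.1]{KX}}
The algebra $A$ is {\em affine cellular} if there is a decomposition $A=A(1)\oplus\dots\oplus A(m)$ into non-zero $*$-stable $\k$-submodules such that for every $j$ the following hold:
\begin{enumerate}
\item[{\rm (a)}] $A^{\leq j}:=A(1)\oplus\dots\oplus A(j)$ is an ideal;
\item[{\rm (b)}] there are a finitely generated commutative $\k$-algebra $B_j$ with an involution $\sigma_j$, an $(A,B_j)$-bimodule $\De_j$ which is free of finite rank over $B_j$, and an isomorphism of $A$-bimodules
\begin{equation}\label{ELayer}
A^{\leq j}/A^{\leq j-1}\cong \De_j\otimes_{B_j}\De_j^\op
\end{equation}
under which $*$ becomes the flip $x\otimes y\mapsto y\otimes x$.
\end{enumerate}
Here $\De_j^\op$ is $\De_j$ with the $(B_j,A)$-bimodule structure $b\cdot y\cdot a:=a^*y\,\sigma_j(b)$.
\end{Definition}

As the chain of ideals splits over $\k$, affine cellularity is preserved by change of the ground ring. For the rest of the section, $\k=\C$.

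\subsection{Cell modules}\label{SSCell}
In this subsection, $A$ is a $\C$-algebra which is a finite module over its center $\cZ$, and $\cZ$ is a finitely generated algebra. We need the parametrization of simple modules from \cite[\S3]{KX} in a form which keeps track of the center and of field automorphisms, so we include the proofs. They use only that the two factors in (\ref{ELayer}) are bimodules which are free of finite rank over $B_j$.

\begin{Lemma}\label{LForm}
Let $A$ be affine cellular and $1\leq j\leq m$.
\begin{enumerate}
\item[{\rm (i)}] The ideal $A^{\leq j-1}$ annihilates $\De_j$, and there is a $B_j$-bilinear form $\psi:\De_j^\op\times\De_j\to B_j$ such that $(x\otimes y)x'=x\,\psi(y,x')$ for all $x,x'\in\De_j$ and $y\in\De_j^\op$.
\item[{\rm (ii)}] The center acts on $\De_j$ through a homomorphism $\cZ\to B_j$, which makes $B_j$ a finite $\cZ$-module.
\end{enumerate}
\end{Lemma}
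\begin{proof}
As a left module, the layer (\ref{ELayer}) is a direct sum of copies of $\De_j$, so $A^{\leq j-1}\De_j=0$. Choose $y_0\in\De_j^\op$ and a $B_j$-linear map $\eta:\De_j^\op\to B_j$ with $\eta(y_0)=1$. Computing the product of $x\otimes y$ and $x'\otimes y_0$ with the left and with the right action gives
$$
\big((x\otimes y)x'\big)\otimes y_0=x\otimes\big(y(x'\otimes y_0)\big).
$$
Applying $1\otimes\eta$, we get the formula in (i) with $\psi(y,x'):=\eta\big(y(x'\otimes y_0)\big)$. This expression is $B_j$-linear in $y$, and the formula shows that it is $B_j$-linear in $x'$.

For $z\in\cZ$ we have $zx\otimes y_0=x\otimes y_0z$, whence $zx=x\,\eta(y_0z)$. This gives the homomorphism in (ii). The layer is a finite $\cZ$-module and a non-zero free $B_j$-module, so $B_j$ is finite over $\cZ$.
\end{proof}

Let $\Om\supseteq\C$ be an algebraically closed field and $A_\Om:=A\otimes_\C\Om$. The simple $A_\Om$-modules are finite dimensional, and $\operatorname{Aut}(\Om/\C)$ acts on their isomorphism classes by twisting, $L\mapsto{}^gL$.

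\begin{Proposition}\label{PCell}
Suppose that $A$ is Morita equivalent to an affine cellular algebra. Then there are finite commutative $\cZ$-algebras $B_1,\dots,B_m$ and $A\otimes_\cZ B_j$-modules $\De_j$, finitely generated and projective over $B_j$, with the following property. To every simple $A_\Om$-module $L$ one can attach an index $j(L)$ and a $\C$-algebra homomorphism $\xi_L:B_{j(L)}\to\Om$ so that:
\begin{enumerate}
\item[{\rm (i)}] $j({}^gL)=j(L)$ and $\xi_{{}^gL}=g\circ\xi_L$ for all $g\in\operatorname{Aut}(\Om/\C)$;
\item[{\rm (ii)}] $L$ is a quotient of $\De(L):=\De_{j(L)}\otimes_{\xi_L}\Om$, and all composition factors $L'$ of the kernel satisfy $j(L')>j(L)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Both the standing assumption on $A$ and the conclusion are preserved by Morita equivalence: for the latter, tensor the modules $\De_j$ with a progenerator. So we may assume that $A$ is affine cellular.

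Let $j=j(L)$ be minimal with $A^{\leq j}L\neq0$. Then $L$ is a quotient of the $j$th layer of $A_\Om$, hence of $\De_j\otimes_\C\Om$. So $\Hom_{A_\Om}(\De_j\otimes_\C\Om,L)$ is non-zero. It is finite dimensional over $\Om$, and $B_j$ acts on it. A common eigenvector gives a homomorphism $\xi:B_j\to\Om$ and a surjection $\De_j\otimes_\xi\Om\to L$.

By Lemma~\ref{LForm}(i), the element $xb\otimes y$ acts on $L$ as $\xi(b)(x\otimes y)$ for all $b\in B_j$. Since the layer acts non-trivially on $L$, this determines $\xi=:\xi_L$, and (i) follows. The same lemma shows that any vector of $\De(L)$ which is not killed by $A^{\leq j}$ generates $\De(L)$. Hence $A^{\leq j}$ kills the kernel of $\De(L)\to L$, which gives (ii).
\end{proof}

\subsection{Invariants of sign changes}
We next describe the source of our cell chains. Let $A$ be any $\C$-algebra and $N$ be a left $A$-module equipped with a $\C$-linear involution. We call $N$ {\em layered} if it has a finite filtration by submodules stable under the involution, with each subquotient isomorphic to some $\De\otimes_B\De$. Here $B$ is a polynomial algebra over $\C$, the $(A,B)$-bimodule $\De$ is free of finite rank over $B$, the algebra $A$ acts on the first factor, and the involution is the flip.

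\begin{Definition}\label{DSign}
A {\em sign system} is a pair $(R,\Ga)$, where
$$R=\C[x_1,\dots,x_a,z_1^{\pm1},\dots,z_b^{\pm1}]$$
and $\Ga$ is a finite elementary abelian $2$-group acting on $R$, with a basis such that:
\begin{enumerate}
\item[{\rm (a)}] each basis element either acts trivially or moves exactly one variable, by $x_i\mapsto-x_i$ or by $z_i\mapsto z_i^{-1}$;
\item[{\rm (b)}] each $x_i$ is moved by at most one basis element, and each $z_i$ by exactly one.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{PSign}
Let $(R,\Ga)$ be a sign system and $M$ be a finitely generated projective $R$-module with a semilinear action of $\Ga$. Suppose that $A$ acts on $M$, commuting with $R$ and $\Ga$. Then $(M\otimes_RM)^\Ga$, with $A$ acting on the first factor and the flip as involution, is layered.
\end{Proposition}
\begin{proof}
We use induction on $|\Ga|$. If $\Ga$ is trivial, then $R$ is a polynomial algebra and $M$ is free by the Quillen--Suslin theorem. Otherwise write $\Ga=\langle\ga\rangle\times\Ga'$, where $\ga$ is a basis element and $\Ga'$ is generated by the others. Subscripts $\pm$ will denote the eigenspaces of $\ga$.

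If $\ga$ acts trivially on $R$, then
$$(M\otimes_RM)^\ga=(M_+\otimes_RM_+)\oplus(M_-\otimes_RM_-),$$
and the inductive assumption applies to both summands.

Suppose that $\ga$ moves $x_i$ or $z_i$, and set $x:=x_i$ or $x:=z_i-z_i^{-1}$, respectively. Then $R=R_+\oplus xR_+$. Put $\bar R:=R/xR=R_+/x^2R_+$ and $\bar M:=M/xM$. For two modules $M,M'$ as in the statement, consider the sequence
\begin{equation}\label{ESeq}
0\to M_+\otimes_{R_+}M'_+\to(M\otimes_RM')^\ga\to\bar M_-\otimes_{\bar R}\bar M'_-\to0,
\end{equation}
whose last map is reduction modulo $x$ followed by projection.

We claim that (\ref{ESeq}) is exact. It is additive in $M$ and $M'$. These modules are projective over $R\rtimes\langle\ga\rangle$, so they are summands of direct sums of copies of $R$ and of its twist $R^{\rm sgn}$ by the sign character. For the pairs $(R,R)$, $(R,R^{\rm sgn})$ and $(R^{\rm sgn},R)$, the first map is an isomorphism and the last term is zero. For $(R^{\rm sgn},R^{\rm sgn})$ the sequence is $0\to x^2R_+\to R_+\to\bar R\to0$. This proves the claim. The same reduction shows that $M_+$ is finitely generated projective over $R_+$, and $\bar M_-$ over $\bar R$.

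Now take $M'=M$. The maps in (\ref{ESeq}) commute with $A$, with $\Ga'$ and with the flip, and the sequence stays exact on taking $\Ga'$-invariants. The pair $(R_+,\Ga')$ is a sign system, with the moved variable replaced by the polynomial variable $x_i^2$ or $z_i+z_i^{-1}$. The pair $(\bar R,\Ga')$ is a sign system in the first case. In the second case it is a direct product of two sign systems, given by $z_i=1$ and $z_i=-1$. So the inductive assumption applies to both outer terms.
\end{proof}

\section{Hecke algebras which are not affine cellular}\label{SNeg}

From now on, $G$ is a connected almost simple algebraic group over $\C$. We fix a maximal torus $T$, with character lattice $X$, roots $\Phi\subset X$, positive roots $\Phi^+$ and Weyl group $W$. The stabilizer in $W$ of a point $t$ of $T$ is denoted $W_t$.

\subsection{Affine Hecke algebras}
Let $\k:=\C[v,v^{-1}]$ and $\hat W:=W\ltimes X$, with its usual length function. The {\em affine Hecke algebra} $H=H(G)$ has a $\k$-basis $\{T_w\mid w\in\hat W\}$, with $T_wT_{w'}=T_{ww'}$ when the lengths add and $(T_s+1)(T_s-v^2)=0$ for simple reflections $s$. Its {\em standard anti-involution} is $T_w^*:=T_{w^{-1}}$. For $q\in\C^\times$, we denote by $H_q$ the $\C$-algebra obtained by specializing $v$ to a square root of $q$.

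We use the Bernstein presentation, see \cite[\S3]{LuGr}. The algebra $H_q$ contains $\C[T]=\operatorname{span}\{\theta_\la\mid\la\in X\}$, the elements $T_w\theta_\la$ with $w\in W$ and $\la\in X$ form a basis, and the center is $\cZ=\C[T]^W$. In particular, \S\ref{SSCell} applies to $H_q$. For a simple root $\al$, the intertwining element $\tau_\al:=(1-\theta_{-\al})T_{s_\al}-(q-1)$ satisfies
\begin{equation}\label{ETau}
\tau_\al\theta_\la=\theta_{s_\al\la}\tau_\al
\qquad\text{and}\qquad
\tau_\al^2=(q-\theta_\al)(q-\theta_{-\al}).
\end{equation}

Let $\Om\supseteq\C$ be an algebraically closed field, and let $t\in T(\Om)$ satisfy $W_t=1$. Set
$$P(t):=\{\al\in\Phi\mid\al(t)=q\}.$$
For $w,w'\in W$, write $w\sim w'$ if $w\al$ and $w'\al$ have the same sign for every $\al\in P(t)$. The next lemma goes back to Rodier \cite{Rod}; see also \cite{Ram}.

\begin{Lemma}\label{LReg}
The algebra $\C[T]$ acts diagonalizably on every $H_q\otimes\Om$-module on which $\cZ$ acts by evaluation at $t$. The simple modules of this kind correspond bijectively to the $\sim$-classes in $W$. The weights of a simple module are the points $wt$ with $w$ in the corresponding class.
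\end{Lemma}
\begin{proof}
Let $\bar H$ be the quotient of $H_q\otimes\Om$ by the central character. As $W_t=1$, the map $T\to T/W$ is \'etale at $t$. So the image of $\Om[T]$ in $\bar H$ is $\bigoplus_{w\in W}\Om e_w$, where $e_w$ is the idempotent of the weight $wt$. The module $\bar He_w$ has basis $\{T_ue_w\mid u\in W\}$.

Let $\tau_u$ be the product of the $\tau_\al$ along a reduced word for $u\in W$, and $\tau_u'$ be the product in the opposite order. No root takes the value $1$ at $t$, so $\tau_ue_w$ is a non-zero multiple of $T_ue_w$ plus shorter terms. By (\ref{ETau}), it follows that $e_{uw}\bar He_w$ is one-dimensional and spanned by $\tau_ue_w$, and that
$$
\tau_u'\tau_ue_w=\prod_{\al>0,\ u\al<0}\big(q-\al(wt)\big)\big(q-\al(wt)^{-1}\big)\,e_w.
$$
This is non-zero precisely when $w\sim uw$. Thus the $e_w$ are primitive, and $\bar He_w\cong\bar He_{w'}$ if and only if $w\sim w'$.
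\end{proof}

\subsection{Truncation by weight idempotents}\label{SSTrunc}
Let $\Sigma\subseteq T$ be a coset of a subtorus, $t_0\in\Sigma$, and $\Ga$ be a subgroup of $W_{t_0}$ which stabilizes $\Sigma$. Let $\cO$ be the completed local ring of $\Sigma$ at $t_0$, and $\Om$ be an algebraic closure of its field of fractions. The restriction map $\C[T]\to\cO$ defines a point $t\in T(\cO)\subseteq T(\Om)$, which reduces to $t_0$ modulo the maximal ideal.

We assume that $W_t=1$. Then $\Ga$ acts faithfully on $\cO$. The ring $\cO^\Ga$ is a complete local normal Cohen--Macaulay domain, and we denote its field of fractions by $K$. The group $\Gal(\Om/K)$ permutes $Wt$, and its orbits are the sets $w\Ga t$.

Suppose that $H_q$ is Morita equivalent to an affine cellular algebra, and fix data as in Proposition~\ref{PCell}. The following is our version of the freeness argument of \cite[\S3.2]{KM}.

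\begin{Proposition}\label{PObs}
Let $L$ be a simple $H_q\otimes\Om$-module whose set of weights is a $\Gal(\Om/K)$-stable subset of $Wt$. Then:
\begin{enumerate}
\item[{\rm (i)}] the set of weights of $\De(L)$ is a $\Gal(\Om/K)$-stable subset of $Wt$;
\item[{\rm (ii)}] if for some $w\in W$ the weights of $\De(L)$ lying in $wW_{t_0}t$ form exactly one $\Gal(\Om/K)$-orbit, then $\Ga$ acts on the tangent space of $\Sigma$ at $t_0$ as a group generated by reflections.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma~\ref{LReg}, the isomorphism class of $L$ is fixed by $\Gal(\Om/K)$. So $\xi_L$ takes values in $K$ by Proposition~\ref{PCell}(i). On $\cZ$ it is evaluation at $t$, which takes values in $\cO^\Ga$. Since $B_{j(L)}$ is finite over $\cZ$ and $\cO^\Ga$ is normal, the whole image of $\xi_L$ lies in $\cO^\Ga$. Hence
$$N:=\De_{j(L)}\otimes_{\xi_L}\cO^\Ga$$
is defined, is free of finite rank over $\cO^\Ga$, and satisfies $N\otimes_{\cO^\Ga}\Om=\De(L)$. This proves (i).

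The algebra $D:=\C[T]\otimes_\cZ\cO^\Ga$ acts on $N$. It is finite over the complete local ring $\cO^\Ga$, so by lifting idempotents it is a product of local rings, one for each point of $Wt_0$. Let $e\in D$ be the idempotent of the point $wt_0$. The summand $eN$ is projective, hence free, over $\cO^\Ga$. Moreover, $e\De(L)$ is the sum of the weight spaces of $\De(L)$ with weights in $wW_{t_0}t$.

Assume that these weights form one orbit. Changing $w$ within $wW_{t_0}$, we may take this orbit to be $w\Ga t$. Evaluation at $wt$ is a homomorphism of $\cO^\Ga$-algebras $D\to\cO$. It is surjective by Nakayama's lemma, since $\cO$ is finite over $\cO^\Ga$ and the image of $\C[T]$ is dense in $\cO$. Evaluations at the Galois conjugates of $wt$ have the same kernel. As $\C[T]$ acts diagonalizably on $\De(L)$, this kernel annihilates $eN$.

Thus $eN$ is a non-zero $\cO$-module which is free of finite rank over $\cO^\Ga$. Its depth is therefore $\dim\cO$. Since $\cO$ is regular, $eN$ is free over $\cO$ by the Auslander--Buchsbaum formula. It follows that $\cO$ is free over $\cO^\Ga$, and so $\cO^\Ga$ is regular. Now (ii) follows from the Chevalley--Shephard--Todd theorem.
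\end{proof}

\subsection{Groups which are not simply connected}
The first application uses the whole principal series. The exceptional role of $SO_{2n+1}$ is familiar from Steinberg's work \cite{StP} on the freeness of $\Z[X]$ over $\Z[X]^W$.

\begin{Proposition}\label{PNotSC}
Suppose that $G$ is not simply connected and is not isomorphic to any $SO_{2n+1}$. Then for every $q\in\C^\times$, the algebra $H_q$ is not Morita equivalent to an affine cellular algebra.
\end{Proposition}
\begin{proof}
Let $X^\vee$ be the cocharacter lattice and $\Pi\cong X^\vee/\Z\Phi^\vee$ be the stabilizer in $W\ltimes X^\vee$ of the fundamental alcove in $X^\vee\otimes\mathbb R$. By assumption, $\Pi\neq1$. Let $x$ be the barycenter of the alcove and $t_0:=\exp(2\pi ix)\in T$. The stabilizer of $x$ in $W\ltimes X^\vee$ is $\Pi$, so taking linear parts gives an isomorphism $\Pi\cong W_{t_0}$.

An element of $\Pi$ is a reflection if and only if it permutes the vertices of the alcove, that is, the nodes of the extended Dynkin diagram of $G$, by a single transposition. In types $A_n$ $(n\geq2)$, $C_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$ and $E_7$, every non-trivial element of $\Pi$ moves at least three nodes. These are all the types allowed by our assumptions. So $W_{t_0}$ is not generated by reflections.

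Now take $\Sigma=T$ and $\Ga=W_{t_0}$ in \S\ref{SSTrunc}. Then $W_t=1$ and $P(t)=\varnothing$, so Lemma~\ref{LReg} gives a simple module $L$ with set of weights $Wt$. If $H_q$ were Morita equivalent to an affine cellular algebra, the weights of $\De(L)$ in $W_{t_0}t$ would form the single orbit $\Ga t$. This contradicts Proposition~\ref{PObs}(ii).
\end{proof}

\subsection{Subsystems of type $D_4$}
For simply connected $G$, the stabilizer $W_t$ of any point $t$ is generated by the reflections $s_\de$ with $\de(t)=1$, by Steinberg's connectedness theorem \cite[Theorem 8.1]{St}. So the principal series gives no obstruction, and we use a two-dimensional family instead. Along this family the cell modules need not be simple, and we have to allow for each shape which they can take.

\begin{Lemma}\label{LSub}
Let $G$ be $\Spin_n$ with $n\geq8$, or simply connected of type $E_6$, $E_7$ or $E_8$. Suppose that $q$ is not a root of unity. Then there is $a\in T$ such that $\Phi_0:=\{\de\in\Phi\mid\de(a)=1\}$ has type $D_4$, and $\de(a)\notin q^\Z$ for all $\de\in\Phi\setminus\Phi_0$.
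\end{Lemma}
\begin{proof}
In types $D$ and $E$, take a Levi subgroup of type $D_4$. Every root of $G$ outside it is non-trivial on its connected center. So we can choose $a$ in that torus, outside countably many proper closed subsets. In type $B_r$ with $r\geq4$, the roots are $\pm\eps_i$ and $\pm\eps_i\pm\eps_j$. Take $\eps_i(a)=-1$ for $i\leq4$, and choose $\eps_5(a),\dots,\eps_r(a)$ algebraically independent over $\mathbb Q(q)$. This works because $-1\notin q^\Z$.
\end{proof}

By a {\em splitting} of $\ga\in\Phi_0$ we mean an unordered pair of roots in $\Phi_0$ with sum $\ga$. Heights in $\Phi_0$ are taken with respect to $\Phi_0\cap\Phi^+$, and $W_0$ denotes the Weyl group of $\Phi_0$.

\begin{Lemma}\label{LSplit}
Let $\ga\in\Phi_0$.
\begin{enumerate}
\item[{\rm (i)}] The root $\ga$ has four splittings. The group generated by the reflections in the roots of $\Phi_0$ orthogonal to $\ga$ acts simply transitively on the eight roots occurring in them.
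\item[{\rm (ii)}] If $\ga$ has height $2$, exactly one of its splittings consists of two positive roots. If $\ga$ has height $4$, exactly three do.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take the simple roots to be $\eps_1-\eps_2$, $\eps_2-\eps_3$, $\eps_3\pm\eps_4$. The only root of height $4$ is $\eps_1+\eps_3$. Its splittings are $\{\eps_1\pm\eps_k,\ \eps_3\mp\eps_k\}$ for $k=2,4$, and the only negative root among these is $\eps_3-\eps_2$. The reflections in $\eps_1-\eps_3$ and $\eps_2\pm\eps_4$ generate a group of order $8$, which is transitive on the eight roots. This proves (i), since $W_0$ is transitive on $\Phi_0$. Finally, a root of height $2$ is a sum of two positive roots in just one way.
\end{proof}

\begin{Proposition}\label{PDFour}
Let $G$ and $q$ be as in Lemma~\ref{LSub}. Then $H_q$ is not Morita equivalent to an affine cellular algebra.
\end{Proposition}
\begin{proof}
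Fix $\ga\in\Phi_0$ and a splitting $\{\al,\be\}$ of $\ga$. Let $S\subseteq T$ be the two-dimensional torus whose cocharacters are those in $\mathbb Q\Phi_0^\vee$ orthogonal to $\al$ and $\be$. Set
$$
t_0:=a\,\ga^\vee(q),\qquad \Sigma:=t_0S,\qquad w_1:=w_0s_\ga,\qquad \Ga:=\{1,w_1\},
$$
where $w_0\in W_0$ is the longest element, which acts as $-1$ on $\Phi_0$. The involution $w_1$ fixes $a$ and $\ga$, interchanges $\al$ and $\be$, and inverts $S$. So it fixes $t_0$, stabilizes $\Sigma$, and acts as $-1$ on the two-dimensional tangent space. In particular, $\Ga$ does not act as a group generated by reflections.

Let $t$ be the point defined in \S\ref{SSTrunc}. If $\de\in\Phi\setminus\Phi_0$, then $\de(t_0)\notin q^\Z$, and hence $\de(t)\notin q^\Z$. If $\de\in\Phi_0\setminus\{\pm\al,\pm\be,\pm\ga\}$, then $\de$ is non-trivial on $S$, so $\de(t)\notin\C$. Also $\al(t)=\be(t)=q$ and $\ga(t)=q^2$. Therefore
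$$W_t=1\qquad\text{and}\qquad P(t)=\{\al,\be\}.$$
The roots which take the value $1$ at $t_0$ are the roots of $\Phi_0$ orthogonal to $\ga$, so $W_{t_0}$ is the group in Lemma~\ref{LSplit}(i). It follows that for $w\in W_0$ we have a bijection
\begin{equation}\label{EBij}
\{\text{Galois orbits in }wW_{t_0}t\}\to\{\text{splittings of }w\ga\},\qquad w'\Ga t\mapsto\{w'\al,w'\be\}.
\end{equation}

By Lemma~\ref{LReg}, there are four simple modules $L_{++},L_{+-},L_{-+},L_{--}$ with weights in $Wt$. The subscripts record the signs of $w\al$ and $w\be$ for the weights $wt$. Since $w_1$ interchanges $\al$ and $\be$, the Galois group preserves the sets of weights of $L_{++}$ and of $L_{--}$, and interchanges those of $L_{+-}$ and $L_{-+}$.

Suppose that $H_q$ is Morita equivalent to an affine cellular algebra. Assume first that $j(L_{++})\geq j(L_{--})$, and put $L:=L_{++}$. By Proposition~\ref{PCell}(ii), $L_{--}$ is not a composition factor of $\De(L)$. By Proposition~\ref{PObs}(i), either both or neither of $L_{+-}$ and $L_{-+}$ are composition factors.

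{\em Case 1: neither occurs.} The weights of $\De(L)$ are the $w't$ with $w'\al$ and $w'\be$ both positive. Choose $w\in W_0$ such that $w\ga$ has height $2$. By (\ref{EBij}) and Lemma~\ref{LSplit}(ii), the weights of $\De(L)$ in $wW_{t_0}t$ form exactly one orbit.

{\em Case 2: both occur.} The weights of $\De(L)$ are the $w't$ with $w'\al$ and $w'\be$ not both negative. Choose $w\in W_0$ such that $-w\ga$ has height $4$. Three of the four splittings of $w\ga$ consist of negative roots, so again the weights of $\De(L)$ in $wW_{t_0}t$ form exactly one orbit.

Both cases contradict Proposition~\ref{PObs}(ii). If $j(L_{++})<j(L_{--})$, the same argument applies to $L:=L_{--}$, with all signs reversed.
\end{proof}

\section{Hecke algebras which are affine cellular}\label{SPos}

\subsection{The asymptotic algebra}\label{SSJ}
We recall some facts from \cite{LuII,LuIV}, see also \cite[Chapter 18]{LuBook}. Let $\{C_w\mid w\in\hat W\}$ be the Kazhdan--Lusztig basis of $H$ with positive structure constants. The group $\hat W$ has finitely many two-sided cells. They can be ordered so that the $C_w$ with $w$ in an initial segment of cells span an ideal. Let $H_\bc$ be the subquotient corresponding to a cell $\bc$. We have $\bc^{-1}=\bc$ and $C_w^*=C_{w^{-1}}$.

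Let $J_\bc$ be the complexified asymptotic ring of $\bc$. It is a unital algebra with basis $\{t_w\mid w\in\bc\}$ and anti-involution $t_w^*=t_{w^{-1}}$. Identify $H_\bc$ with $\k\otimes J_\bc$ by $C_w\mapsto t_w$. Then the left action of $H$ commutes with right multiplication by $J_\bc$, see \cite[2.4]{LuII} and \cite[18.9]{LuBook}. The following transfer argument is the one used in \cite{Ge,KX}.

\begin{Lemma}\label{LTransfer}
Suppose that for every $\bc$ the left regular $J_\bc$-module, with the involution $*$, is layered. Then $H$ is affine cellular with respect to the standard anti-involution.
\end{Lemma}
\begin{proof}
Since the left action of $H$ on $\k\otimes J_\bc$ commutes with right multiplication, it is given by left multiplication through a homomorphism $H\to\k\otimes J_\bc$. So the filtration of $J_\bc$ gives a filtration of $H_\bc$ by $*$-stable $H$-submodules. Its subquotients have the form $(\k\otimes\De)\otimes_{\k\otimes B}(\k\otimes\De)$, with $H$ acting on the first factor and $*$ acting as the flip.

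Together these filtrations give a chain of $*$-stable left ideals of $H$. Applying $*$, we see that the ideals are two-sided and that the isomorphisms describing the subquotients are bimodule isomorphisms as in (\ref{ELayer}), with $\sigma_j=\operatorname{id}$. Finally, choose $*$-stable vector space complements in the filtration of each $J_\bc$, tensor them with $\k$, and embed them into $H$ by $t_w\mapsto C_w$. This gives the decomposition required in Definition~\ref{DAC}.
\end{proof}

Let $F$ be a possibly disconnected complex reductive group. A {\em centrally extended $F$-set} is a finite $F$-set $Y$ together with central extensions $\hat F_y$ of the stabilizers $F_y$ by $\C^\times$, and isomorphisms $\hat F_y\to\hat F_{gy}$ lifting conjugation by $g\in F$. These isomorphisms must be multiplicative in $g$, and must be given by conjugation in $\hat F_y$ when $g\in F_y$. An equivariant vector bundle on $Y\times Y$ has as its fiber at $(y,y')$ a representation of $\hat F_y\times_F\hat F_{y'}$ on which the two copies of $\C^\times$ act with weights $1$ and $-1$. These bundles form a monoidal category under convolution, with Grothendieck ring $K_F(Y\times Y)$.

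\begin{Theorem}\label{TBO}
{\rm \cite[Theorem 4]{BO}, \cite[\S4]{BFO}}
Let $u\in G$ lie in the unipotent class attached to $\bc$ in {\rm \cite{LuIV}}, and let $F$ be a maximal reductive subgroup of the centralizer $Z_G(u)$. There are a centrally extended $F$-set $Y$ and an isomorphism $J_\bc\cong\C\otimes K_F(Y\times Y)$ which takes the elements $t_w$ to the classes of the irreducible bundles.
\end{Theorem}

The anti-involution of a based ring is determined by its basis. So $*$ corresponds to dualizing a bundle and interchanging the two factors of $Y\times Y$.

We rewrite the theorem by taking traces, following Lusztig \cite{LuIV}. Let $\cL_y$ be the line bundle on $F_y$ whose sections are the functions of weight $1$ on $\hat F_y$. Each $F_y$ is a union of components of $F$, so there is a vector bundle $\cE$ on $F$ with fibers
$$\cE_g:=\bigoplus_{y\in Y,\ gy=y}\cL_{y,g}.$$
It is equivariant for the conjugation action of $F$. The rule $\langle f,f'\rangle:=f(\hat g)f'(\hat g^{-1})$, where $\hat g\in\hat F_y$ lifts $g$, pairs $\cL_{y,g}$ with $\cL_{y,g^{-1}}$. Summing over $y$, we get perfect $F$-invariant pairings
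\begin{equation}\label{EPair}
\langle\cdot,\cdot\rangle:\cE_g\times\cE_{g^{-1}}\to\C,\qquad\text{with}\quad\langle m,m'\rangle=\langle m',m\rangle.
\end{equation}

\begin{Lemma}\label{LTrace}
We have:
\begin{enumerate}
\item[{\rm (i)}] $\C\otimes K_F(Y\times Y)\cong\End_F(\cE)$, and $*$ corresponds to taking adjoints with respect to {\rm (\ref{EPair})};
\item[{\rm (ii)}] for $g\in F$, both $g$ and $Z_F(g)^\circ$ act trivially on $\cE_g$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The character of the fiber of an equivariant bundle at $(y,y')$ is an invariant section of $\cL_y\otimes\cL_{y'}^{-1}$ over $F_y\cap F_{y'}$. These sections are the matrix entries of an element of $\End_F(\cE)$. Convolution becomes matrix multiplication, and dualizing replaces the argument of a character by its inverse. For each $F$-orbit in $Y\times Y$, the irreducible characters of the given weight form a basis of the space of invariant sections, by the Peter--Weyl theorem. So the map is bijective.

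(ii) The element $g$ acts on $\cL_{y,g}$ through conjugation by $\hat g$, which fixes $\hat g$. The group $Z_F(g)^\circ$ fixes $Y$ pointwise, and acts on $\cL_{y,g}$ through the character given by the commutator with $\hat g$. Take a non-zero representation of $\hat F_y$ of weight $1$, of dimension $d$ say. Taking determinants shows that this character has values in the $d$th roots of unity. As the group is connected, the character is trivial.
\end{proof}

If $U\subseteq F$ is a union of components which is stable under conjugation and inversion, then
$$J(U):=\End_F(\cE|_U)$$
is a $*$-stable direct factor of $\End_F(\cE)$. We regard it as a left module over itself, with the involution $*$.

\begin{Lemma}\label{LFinite}
Suppose that the conjugacy class $U$ of $g\in F$ is a union of components and contains $g^{-1}$. Then $J(U)$ is layered in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $g^2=1$, and all irreducible representations of $Z_F(g)$ are orthogonal;
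\item[{\rm (ii)}] $Z_F(g)=\langle g\rangle$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The group $Z_F(g)$ is finite, and $J(U)=\End_{Z_F(g)}(\cE_g)$.

(i) Here (\ref{EPair}) is a symmetric form on $\cE_g$. It identifies $J(U)$ with $(\cE_g\otimes\cE_g)^{Z_F(g)}$, and $*$ with the flip. Write $\cE_g=\bigoplus_\rho V_\rho\otimes\rho$, with $\rho$ running over the irreducible representations. Each $\rho\otimes\rho$ has a one-dimensional space of invariants, which is fixed by the flip. So $J(U)\cong\bigoplus_\rho V_\rho\otimes V_\rho$, with $*$ the flip.

(ii) By Lemma~\ref{LTrace}(ii), $J(U)=\End(\cE_g)$. Choose $h\in F$ with $hgh^{-1}=g^{-1}$. Then $*$ is the adjoint for the perfect form $\langle m,hm'\rangle$ on $\cE_g$. Since $h^2\in\langle g\rangle$ acts trivially, we have $\langle m',hm\rangle=\langle hm',m\rangle=\langle m,hm'\rangle$. So the form is symmetric, and $J(U)\cong\cE_g\otimes\cE_g$ with $*$ the flip.
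\end{proof}

\subsection{Reductive centralizers}
Let $\mu_2$ be the group of order $2$, and $N_2$ be the normalizer of a maximal torus in $SL_2$. For $E$ equal to $SL_3$, $SL_4$ or $SL_2\times SL_2$, we write $E.2$ for any group with two components and identity component $E$, in which the other component acts on $E$ by outer automorphisms.

\begin{Lemma}\label{LCent}
Let $G$ be $Sp_{2n}$, $SO_{2n+1}$, $\Spin_7$, $G_2$ or $F_4$, and let $F$ be a maximal reductive subgroup of the centralizer of a unipotent element. Then $F$ is $\Si_3$, $\Si_4$, $N_2$, or a direct product of groups of the following kinds:
\begin{enumerate}
\item[{\rm (1)}] $\mu_2$, $Sp_{2m}$, $\Spin_7$, $G_2$, $F_4$;
\item[{\rm (2)}] $SO_{2m+1}$ with $m\geq1$;
\item[{\rm (3)}] $O_2$;
\item[{\rm (4)}] $O_{2m}$ with $m\geq2$;
\item[{\rm (5)}] $SL_3.2$, $SL_4.2$, $(SL_2\times SL_2).2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
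For the classical groups we use \cite[Theorem 6.1.3]{CM}. In $Sp_{2n}$, the group $F$ is a product of symplectic and full orthogonal groups, and $O_{2m+1}=SO_{2m+1}\times\mu_2$. In $SO_{2n+1}$, it is a product of symplectic groups and a group $S(O_{m_1}\times\dots\times O_{m_r})$ in which some $m_i$, say $m_1$, is odd. The latter group is isomorphic to $SO_{m_1}\times O_{m_2}\times\dots\times O_{m_r}$.

Taking preimages in $\Spin_7$, we find the following, listed by Jordan type.
$$
\begin{array}{c|c}
(1^7)&\Spin_7\\
(2^2,1^3)&SL_2\times SL_2\\
(3,1^4)&(SL_2\times SL_2).2
\end{array}
\qquad\qquad
\begin{array}{c|c}
(3,2^2)&SL_2\times\mu_2\\
(3^2,1),\ (5,1^2)&O_2\text{ or }N_2\\
(7)&\mu_2
\end{array}
$$

For the exceptional groups we use the tables in \cite{Al} and \cite[Chapter 22]{LS}. In $G_2$, the group $F$ is $G_2$, $SL_2$, $\Si_3$ or trivial. In $F_4$ we have the following.
$$
\begin{array}{c|c}
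1&F_4\\
A_1&Sp_6\\
\tilde A_1&SL_4.2\\
A_1+\tilde A_1&SL_2\times SO_3\\
A_2&SL_3.2
\end{array}
\qquad\qquad
\begin{array}{c|c}
\tilde A_2&G_2\\
B_2&(SL_2\times SL_2).2\\
C_3(a_1)&SL_2\times\mu_2\\
F_4(a_3)&\Si_4\\
F_4(a_2),\ F_4(a_1)&\mu_2
\end{array}
$$
For the classes $A_2+\tilde A_1$, $\tilde A_2+A_1$, $B_3$ and $C_3$, the group $F$ is connected of type $A_1$, so it is $SL_2$ or $SO_3$. For the regular class it is trivial.
\end{proof}

Let $F$ be a product of groups of the kinds (1)--(5), or $F=N_2$. Define a central extension $\tilde F\to F$ by replacing each factor of kind (2) by its spin cover and each factor of kind (4) by a pin cover. Its kernel $Q$ lies in $\tilde F^\circ$. For a component $U$ of $F$, let $\tilde U$ be its preimage in $\tilde F$, and set
$$
R:=\C[\tilde U]^{\tilde F^\circ},\qquad\Ga:=\pi_0(F)\times Q,
$$
where the invariants are taken under conjugation. The group $\Ga$ is an elementary abelian $2$-group. It acts on $R$, with $\pi_0(F)=\pi_0(\tilde F)$ acting by conjugation and $Q$ by translation. Inversion preserves $\tilde U$ and induces an involution $\iota$ of $R$.

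\begin{Lemma}\label{LRings}
Suppose that $U$ projects to the identity component of every factor $O_2$ or $N_2$. Then $(R,\Ga)$ is a sign system, and some $\ga_0\in\Ga$ acts on $R$ as $\iota$.
\end{Lemma}
\begin{proof}
Both assertions pass to direct products, so we may assume that $F$ has only one factor. The case $F=\mu_2$ is trivial. For $O_2$ and $N_2$ we have $R=\C[z^{\pm1}]$, and both $\iota$ and the generator of $\Ga$ invert $z$. In the remaining cases $E:=\tilde F^\circ$ is semisimple and simply connected.

Suppose first that $U=F^\circ$. Then $R$ is the polynomial algebra on the fundamental characters of $E$, and $\iota$ sends each character to its dual. For kind (1), both $\Ga$ and $\iota$ are trivial. For kind (2), $\iota$ is trivial, and the generator of $Q$ negates the spin character and fixes the others. For kind (5), the generator of $\Ga$ interchanges two fundamental characters $\chi_+,\chi_-$ and fixes the others, and we use $\chi_+\pm\chi_-$ as variables. For kind (4), let $\chi_+,\chi_-$ be the half-spin characters. The generator of $\pi_0(F)$ interchanges them and the generator of $Q$ negates both, while the other fundamental characters are fixed. So $\Ga$ is the group of all sign changes of $\chi_++\chi_-$ and $\chi_+-\chi_-$. For kinds (4) and (5), $\iota$ is either trivial or the interchange of $\chi_+$ and $\chi_-$.

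Now let $U\neq F^\circ$, so that $F$ is of kind (4) or (5). Choose $n\in\tilde U$ which acts on $E$ as a diagram automorphism $\vartheta$, preserving a pinning with maximal torus $T_E$. By \cite{Mo,Sp}, the ring $R$ is a polynomial algebra, and restriction to $T_E^\vartheta n$ is injective on it. (For $E=SL_2\times SL_2$ this is elementary, the generator being $(g_1,g_2)n\mapsto\operatorname{tr}(g_1g_2)$.) It suffices to show that $\Ga$ and $\iota$ act trivially on $R$.

The group $\pi_0(F)$ acts trivially, since each $g\in\tilde U$ represents its generator and centralizes itself. The center of $E$ is either cyclic of order $3$ or $4$ and inverted by $\vartheta$, or is $\mu_2\times\mu_2$ with the factors interchanged. In each case every $\vartheta$-fixed central element has the form $c\,\vartheta(c)^{-1}$ with $c$ central. Translation of $\tilde U$ by such an element is conjugation by $c$. This applies to the elements of $Q$, which therefore act trivially, and to $n^{-2}$. So for $t\in T_E^\vartheta$, the element $(tn)^{-1}=n^{-2}t^{-1}n$ is $E$-conjugate to $t^{-1}n$. The longest element of the Weyl group of $E$ has a $\vartheta$-fixed representative and inverts $T_E^\vartheta$. Hence $t^{-1}n$ is $E$-conjugate to $tn$, and $\iota$ is trivial.
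\end{proof}

\begin{Proposition}\label{PLayered}
Let $F$ be one of the groups in the conclusion of Lemma~\ref{LCent}, and $Y$ be any centrally extended $F$-set. Then $\End_F(\cE)$ is layered.
\end{Proposition}
\begin{proof}
If $F$ is $\Si_3$ or $\Si_4$, apply Lemma~\ref{LFinite} to each conjugacy class. The centralizer of an element of order at most $2$ is a product of symmetric groups or is dihedral of order $8$, so case (i) holds. Elements of order $3$ or $4$ generate their centralizers, so case (ii) holds. Case (ii) also covers the non-identity component of $N_2$.

It remains to show that $J(U)$ is layered when $U$ is the identity component of $N_2$, or any component of a product of groups of the kinds (1)--(5). Suppose that $U$ projects to the set of reflections in a factor $O_2$. This set is the conjugacy class of one reflection $r$, with centralizer $\mu_2\times\mu_2$. Let $F'\subset F$ be obtained by replacing the factor by this centralizer, and let $U'\subset U$ consist of the elements whose coordinate in this factor is $r$. Then $U'$ is a component of $F'$ and $U=F\times^{F'}U'$. So restriction identifies $J(U)$ with the algebra $J(U')$ of the centrally extended $F'$-set $Y$, compatibly with $*$. Repeating this, we may assume that the hypothesis of Lemma~\ref{LRings} holds.

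Now $\tilde F^\circ$ is the direct product of a simply connected semisimple group and a torus centralized by $\tilde U$. Its closed orbits in $\tilde U$ consist of semisimple elements, and their stabilizers are connected by \cite[Theorem 8.1]{St}. By Lemma~\ref{LTrace}(ii), these stabilizers act trivially on the fibers of the pull-back $\tilde\cE$ of $\cE$ to $\tilde U$. Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN} says that an equivariant bundle with this property is pulled back from the quotient $\operatorname{Spec}R$. Thus
$$M:=H^0(\tilde U,\tilde\cE)^{\tilde F^\circ}$$
is a finitely generated projective $R$-module with a semilinear action of $\Ga$, and
$$J(U)=\End_{\tilde F\times Q}(\tilde\cE)=\End_R(M)^\Ga.$$

The pairing (\ref{EPair}) descends to a perfect pairing $M\times M\to R$, given by $(m,m')(g):=\langle m(g),m'(g^{-1})\rangle$. It is linear in $m$ and $\iota$-semilinear in $m'$, and it satisfies
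$$
(m',m)=\iota(m,m'),\qquad(\ga m,\ga m')=\ga(m,m')\qquad(\ga\in\Ga).
$$
For the second identity, note that translation by an element of $Q$ commutes with inversion. With $\ga_0$ as in Lemma~\ref{LRings}, set $b(m,m'):=(m,\ga_0m')$. This form is $R$-bilinear, perfect and $\Ga$-equivariant. It is symmetric, because
$$b(m',m)=\iota(\ga_0m,m')=\iota\ga_0(m,\ga_0m')=b(m,m').$$
The elements of $J(U)$ commute with $\ga_0$, so $*$ is also the adjoint with respect to $b$. Hence $b$ identifies $J(U)$ with $(M\otimes_RM)^\Ga$ as a left $J(U)$-module, and $*$ with the flip. It remains to apply Proposition~\ref{PSign}.
\end{proof}

\subsection{The classification}
We now put the two halves together.

\begin{Theorem}\label{TMain}
Let $G$ be a connected almost simple complex algebraic group, and suppose that $q\in\C^\times$ is not a root of unity. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $H(G)$ is affine cellular over $\C[v,v^{-1}]$ with respect to the standard anti-involution;
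\item[{\rm (ii)}] $H(G)$ is affine cellular over $\C[v,v^{-1}]$ with respect to some anti-involution;
\item[{\rm (iii)}] $H_q$ is Morita equivalent to an affine cellular $\C$-algebra;
\item[{\rm (iv)}] $G$ is isomorphic to $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $\Spin_7$, $G_2$ or $F_4$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by specialization. A group not listed in (iv) is either covered by Proposition~\ref{PNotSC}, or is simply connected. In the latter case it is $\Spin_n$ with $n\geq8$ or has type $E$, and Proposition~\ref{PDFour} applies. So (iii) implies (iv).

For the groups in (iv) other than $SL_n$, statement (i) follows from Theorem~\ref{TBO}, Lemmas~\ref{LTrace} and~\ref{LCent}, Proposition~\ref{PLayered} and Lemma~\ref{LTransfer}.

The case of $SL_n$ comes from \cite[\S5]{KX}, where it is shown that the two-sided cells give an affine cell chain of $H(GL_n)$. Indeed, $H(SL_n)$ is the quotient of $H(GL_n)$ by the $*$-stable ideal generated by the central element $\theta_{\det}-1$. Multiplication by $\theta_{\det}$ permutes the Kazhdan--Lusztig basis of each layer without finite orbits, so $\theta_{\det}-1$ acts injectively on each layer. The chain therefore passes to the quotient, with $B_j$ replaced by $B_j/(\theta_{\det}-1)$.
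\end{proof}

For adjoint $G$, the group $\hat W$ is an irreducible affine Coxeter group. All such groups arise in this way, and $SO_{2n+1}$ gives the type $\tilde C_n$, with $\tilde C_1=\tilde A_1$. So we obtain:

\begin{Corollary}
The equal parameter Hecke algebra of an irreducible affine Coxeter group is affine cellular over $\C[v,v^{-1}]$ if and only if the group has type $\tilde A_1$, $\tilde C_n$ $(n\geq2)$, $\tilde G_2$ or $\tilde F_4$.
\end{Corollary}

\subsection{Examples}
Let $G=SO_3$, so that $\hat W$ is the infinite dihedral group. The non-identity elements form a two-sided cell $\bc$, and
$$
J_\bc\cong\begin{pmatrix}\C[x^2]&x\,\C[x^2]\\ x\,\C[x^2]&\C[x^2]\end{pmatrix},
$$
where $x$ is the character of the natural representation of $SL_2$. The sequence (\ref{ESeq}) cuts $J_\bc$ into two layers. Thus $H$ has an affine cell chain with $B_1=\k[x^2]$ and $B_2=B_3=\k$, and with cell modules of ranks $2,1,1$. This chain is strictly finer than the filtration by two-sided cells.

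The smallest group for which affine cellularity fails is $PGL_3$. Here $t_0$ is the class of $\operatorname{diag}(1,\zeta,\zeta^2)$ for a primitive cube root of unity $\zeta$, and the ring $\cO^\Ga$ in the proof of Proposition~\ref{PNotSC} is the surface singularity $\C[[x^3,xy,y^3]]$.

The smallest simply connected example is $\Spin_8$, where $\cO^\Ga\cong\C[[x^2,xy,y^2]]$. The same singularity is visible in the unipotent class of Jordan type $(3^2,1^2)$. For this class, $F^\circ$ is a two-dimensional torus on which $\pi_0(F)$ acts through inversion. Both coordinates are inverted at once, so there is no sign system.

Finally, consider the Jordan type $(3^2,1^3)$, which illustrates the difference between $SO_9$ and $\Spin_9$. In $SO_9$ we have $F\cong O_2\times SO_3$, and Proposition~\ref{PLayered} applies. In $\Spin_9$ we have $F^\circ\cong GL_2$. The other component acts on the invariants of $GL_2$ by $(\operatorname{tr},\det)\mapsto(\operatorname{tr}/\det,\,1/\det)$, and this involution has the isolated fixed point $(0,-1)$.

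\end{document}
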